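\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\Gcut}{\Gamma_{\mathrm{cut}}}
\newcommand{\rp}{y^{\mathrm{rp}}}
\newcommand{\PeqNP}{\mathrm{P}=\mathrm{NP}}
\newcommand{\PneNP}{\mathrm{P}\neq\mathrm{NP}}

\title{The Price of Many Criteria: A Dichotomy for Approximating\\ Pareto Sets and Reference Point Solutions}
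\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted sums turn an $\alpha$-approximation for a minimization problem with one criterion into a $k\alpha$-approximation for $k$ criteria. We show that no algorithm avoids this loss in general, unless $\PeqNP$. For every fixed $k$, the approximation threshold for the Pareto set of minimum $s$--$t$ cut is exactly $k$. We also find the threshold for its reference point solutions in every monotone norm.

We then determine when the loss occurs, for all valued constraint problems with a finite language and nonnegative costs. If such a problem has a constant factor approximation for one criterion, then its threshold for $k$ criteria is either bounded or linear in $k$. A decidable algebraic condition separates the two cases. Up to a constant depending only on the problem, oblivious LP rounding is optimal in the first case and the weighted sum is optimal in the second. The lower bounds build on Bonnet's recent inapproximability theorem for treewidth.
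\end{abstract}

\section{Introduction}

An operator who has to disconnect one part of a network from another pays for each severed link in several currencies, such as lost bandwidth, contractual penalties and repair time. With one currency this is the minimum $s$--$t$ cut problem, and it is easy. With $k$ currencies the operator wants a cut that meets $k$ budgets, or a short list of cuts that represents all trade-offs.

A simple method is always available: divide each criterion by its budget and minimize the sum. If the budgets can be met, the result exceeds none of them by more than a factor $k$. The weakness of this method is well known. It misses balanced solutions, and this is a main reason for studying Pareto sets and reference point methods. For shortest paths and spanning trees, better algorithms replace the factor $k$ by $1+\eps$~\cite{PY}.

B\"using, Goetzmann, Matuschke and Stiller~\cite{BGMS} study how approximation algorithms carry over from one criterion to several. They give two general ways of obtaining a constant factor. The weighted sum always applies, and it loses a factor $k$ \cite[Theorem~4.1]{BGMS}. LP rounding loses nothing, but it needs a rounding procedure that works for all cost functions at once \cite[Theorem~4.5]{BGMS}. This leaves two questions. Is the factor $k$ a defect of the method, or is it inherent? And for which problems can it be avoided? We answer the first question, and we answer the second for all problems given by a finite set of local cost functions.

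\paragraph{Related work.}
Papadimitriou and Yannakakis~\cite{PY} developed the general theory of approximate Pareto sets. They showed that bicriteria $s$--$t$ cut has no FPTAS unless $\PeqNP$. The factor $k$ also appears in robust optimization; see the survey of Aissi et al.~\cite{ABV}. Bazgan et al.~\cite{BRTV} analyze what can be achieved with weighted sums alone, which does not restrict other algorithms. When $k$ is part of the input, Kasperski and Zieli\'nski~\cite{KZ} rule out a factor $\log^{1-\eps}k$ for min-max $s$--$t$ cut, unless NP has quasi-polynomial algorithms. For fixed $k$ we know of no earlier result that excludes even a PTAS under $\PneNP$. Global cuts behave differently: they have a randomized PTAS for fixed $k$, even in hypergraphs~\cite{CCZ}.

For one criterion, Manokaran et al.~\cite{MNRS} and Ene et al.~\cite{EVW} turn LP integrality gaps into Unique Games hardness. Their soundness analysis yields a distribution over integral solutions. This does not suffice for us, because the factor $k$ is precisely the gap between a distribution and a single solution. Our reduction uses tuples of graph vertices and symmetry under permutations, a device from the work of Raghavendra, Steurer and Tulsiani~\cite{RST}. Ghoshal and Lee~\cite{GL} lift integrality gaps for maximization under a global constraint, assuming the Small Set Expansion Hypothesis. NP-hardness of every constant factor was obtained very recently for uniform sparsest cut~\cite{OAI}, and then by Bonnet~\cite{Bon} for treewidth. Both papers are preprints. We use Bonnet's theorem as a black box.

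Our algebraic condition is a case of absorption in the sense of Barto and Kozik~\cite{BK}. For problems without hard constraints it corresponds to the characterization of finite duality by Larose, Loten and Tardif~\cite{LLT}. Our cut gadget is modelled on the connectivity gadgets of that theory~\cite{LT}. To allow hard constraints we use a theorem of Barto and Bul\'in~\cite{BB}.

\paragraph{Our contribution.}
Section~\ref{sec:main} states the classification and proves the upper bounds. For every valued constraint problem, the approximation threshold for $k$ criteria is infinite, bounded, or linear in $k$. Intermediate rates such as $\log k$ or $\sqrt k$ do not occur.

In Section~\ref{sec:gap} we consider problems that can charge for the disagreement of two variables. We show that no polynomial algorithm beats the $k$-criteria integrality gap of the basic LP. This gives the threshold $k$ for $s$--$t$ cut. It also shows that the bound $k\alpha$ is tight for every $k$ and every rational $\alpha\ge1$.

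In Section~\ref{sec:algebra} we complete the classification: every problem that fails our algebraic condition simulates $s$--$t$ cut. In Section~\ref{sec:norms} we treat reference point and compromise solutions. For $s$--$t$ cut in the $\ell^p$-norm, for example, the threshold is $k^{1-1/p}$.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $e_i$ for the $i$th unit vector and $\one$ for the all-ones vector. Inequalities between vectors hold componentwise. The number $k$ of criteria is fixed unless stated otherwise.

\paragraph{Valued constraint problems.}
A \emph{language} $\Gamma$ is a finite set of functions $f:D^r\to\Q_{\ge0}\cup\{\infty\}$ over a finite domain $D$. The arity $r$ may depend on $f$, and no $f$ is identically $\infty$. An instance $I$ has a set $U$ of variables and a set $J$ of constraints. Constraint $j$ consists of a function $f_j\in\Gamma$, a tuple $(u_{j1},\dots,u_{jr})$ of not necessarily distinct variables, and a weight vector $w_j\in\Q^k_{\ge0}$.

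For an assignment $a:U\to D$ let $f_j(a)=f_j(a(u_{j1}),\dots,a(u_{jr}))$. The assignment is \emph{feasible} if all $f_j(a)$ are finite, including those with $w_j=0$. Its \emph{cost} is the vector $c(a)=\sum_j f_j(a)\,w_j$. The set of costs of feasible assignments is $\Y(I)$.

Let $\eq(x,y)$ be $0$ if $x=y$ and $1$ otherwise. The language $\Gcut$ over $\{0,1\}$ consists of $\eq$ and the two unary $\{0,\infty\}$-valued functions that fix a variable. Merging the variables fixed to $0$ into $s$ and those fixed to $1$ into $t$ gives the undirected $s$--$t$ cut problem. Other languages give directed cuts, vertex cover, hitting set with bounded set size, and multiway cut or metric labeling with a fixed set of labels.

Let $f_{\min}$ and $f_{\max}$ be the smallest and the largest positive finite value in $\Gamma$, both equal to $1$ if there is none. Put $\Delta=f_{\max}/f_{\min}$.

\paragraph{Approximation of the Pareto set.}
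An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns a list of feasible assignments that contains, for each $y\in\Y(I)$, one of cost at most $\alpha y$. The \emph{threshold} $\alpha_k(\Gamma)\in[1,\infty]$ is the infimum of all $\alpha\ge 1$ for which such an algorithm exists for $k$ criteria. Clearly $\alpha_1(\Gamma)\le\alpha_k(\Gamma)$. Upper bounds come from the grid argument of~\cite{PY}.

\begin{lemma}\label{lem:grid}
Suppose that a polynomial algorithm, given a positive target $y\in\Q^k$, finds a feasible assignment of cost at most $\beta y$ whenever one of cost at most $y$ exists. Then $\alpha_k(\Gamma)\le\beta$.
\end{lemma}
\begin{proof}
Scale the weights so that all costs are integers. They are at most exponential in the input size. Try all targets whose coordinates are $1/(2\lceil\beta\rceil)$ or nonnegative powers of $1+\eps$, up to this bound. For $z\in\Y(I)$, the least target $y\ge z$ yields cost at most $\beta(1+\eps)z$. In the coordinates with $z_i=0$ this follows from integrality.
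\end{proof}

\paragraph{The basic LP.}
An \emph{LP solution} of $I$ consists of a distribution $\xi_u$ on $D$ for each variable $u$, and a distribution $\xi_j$ on the tuples of finite $f_j$-value for each constraint $j$. The $l$th marginal of $\xi_j$ must equal $\xi_{u_{jl}}$. Its cost is $\sum_j \mathbb{E}_{\xi_j}[f_j]\,w_j$. The \emph{integrality gap} $\gap_k(\Gamma)$ is the infimum of all $\beta\ge1$ such that every $k$-criteria instance with an LP solution of cost $y$ has a feasible assignment of cost at most $\beta y$.

\paragraph{Polymorphisms and absorption.}
For $f\in\Gamma$ let
\[ F_f=\{a: f(a)<\infty\},\qquad Z_f=\{a:f(a)=0\}. \]
An operation on a set acts on tuples coordinatewise. It is a \emph{polymorphism} of a family of relations if each relation is closed under it. The polymorphisms of $\Gamma$ are those of the relations $F_f$ and $Z_f$, $f\in\Gamma$. They include the projections and are closed under composition. An operation is \emph{idempotent} if it maps $(x,\dots,x)$ to $x$ for all $x$.

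\begin{definition}
A polymorphism $\omega$ of $\Gamma$ of arity $m\ge2$ is \emph{absorbing} if, for every $f\in\Gamma$, we have $\omega(a^1,\dots,a^m)\in Z_f$ whenever $a^1,\dots,a^m\in F_f$ and at least $m-1$ of them lie in $Z_f$.
\end{definition}

For example, the ternary majority is absorbing for vertex cover. For hitting set with sets of size at most $r$, take the operation of arity $r+1$ that returns $1$ when at least two arguments are $1$. The language $\Gcut$ has no absorbing polymorphism. The condition for $\eq$ would make it independent of each argument, and a constant operation does not preserve both fixings.

We call $\Gamma$ \emph{normal} if $f(e(a))\le f(a)$ for all $f$, all $a$ and all unary polymorphisms $e$. Every language with values in $\{0,1,\infty\}$ is normal. So is every language that can fix a variable to each element of $D$, since then $e$ is the identity. Put $\Delta^*=1$ if $\Gamma$ is normal, and $\Delta^*=\Delta$ otherwise.

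\paragraph{Results that we use.}
Apart from textbook facts, our main theorems rely on the following two results.

\begin{theorem}[Bonnet~\cite{Bon}]\label{thm:bonnet}
Unless $\PeqNP$, no polynomial algorithm approximates the treewidth of graphs of maximum degree $3$ within a constant factor.
\end{theorem}

\begin{theorem}[Barto and Bul\'in~\cite{BB}]\label{thm:bb}
Consider finitely many relations on a finite set $A$, one of which is a nonempty unary relation $B$. Suppose that they have idempotent ternary polymorphisms $d_1,\dots,d_n$ with $d_i(B,A,B)\subseteq B$ for all $i$ and
\begin{equation}\label{eq:chain}
d_1(x,x,y)=x,\qquad d_i(x,y,y)=d_{i+1}(x,x,y)\quad(i<n),\qquad d_n(x,y,y)=y.
\end{equation}
Then they have a polymorphism whose value lies in $B$ whenever at most one of its arguments lies outside $B$.
\end{theorem}

\section{The Classification}\label{sec:main}

Our main theorem determines how the threshold depends on the number of criteria.

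\begin{theorem}\label{thm:main}
Assume $\PneNP$, and let $\Gamma$ be a language with $\alpha_1(\Gamma)<\infty$.
\begin{enumerate}
\item If $\Gamma$ has an absorbing polymorphism of arity $m$, then $\alpha_k(\Gamma)\le(m-1)\Delta$ for all $k$.
\item Otherwise $k/\Delta^*\le\alpha_k(\Gamma)\le k\,\alpha_1(\Gamma)$ for all $k$.
\end{enumerate}
In the second case, if $\Gamma$ is normal and its single-criterion problem is solvable in polynomial time, then $\alpha_k(\Gamma)=k$.
\end{theorem}

If $\alpha_1(\Gamma)=\infty$, then all thresholds are infinite. We prove the upper bounds now. The lower bound takes Sections~\ref{sec:gap} and~\ref{sec:algebra}.

\paragraph{Upper bound by weighted sums.}
This is the known argument from the introduction. Given an attainable target $y>0$, apply a single-criterion $\alpha$-approximation to $\sum_i c_i(a)/y_i$. The result has value at most $k\alpha$, so its cost is at most $k\alpha y$. Lemma~\ref{lem:grid} gives $\alpha_k(\Gamma)\le k\,\alpha_1(\Gamma)$.

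\paragraph{Upper bound by LP rounding.}
Fix an instance that has a feasible assignment. Call a set $O\subseteq J$ an \emph{obstruction} if no feasible assignment has $f_j(a)=0$ for all $j\in O$.

\begin{lemma}\label{lem:helly}
If $\Gamma$ has an absorbing polymorphism $\omega$ of arity $m$, then every minimal obstruction has at most $m-1$ elements.
\end{lemma}
\begin{proof}
Suppose that a minimal obstruction $O$ contains distinct constraints $j_1,\dots,j_m$. For each $i$ there is a feasible assignment $a^i$ under which all constraints in $O\setminus\{j_i\}$ vanish. The assignment $\omega(a^1,\dots,a^m)$ is feasible. Each constraint of $O$ vanishes under at least $m-1$ of the $a^i$, and hence under this assignment. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We can test whether $O$ is an obstruction, and find a witnessing assignment if it is not. To do so, run a single-criterion approximation with weight $1$ on $O$ and weight $0$ elsewhere. So we can list all minimal obstructions in polynomial time. Given an attainable target $y$, find $z\in[0,1]^J$ with
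\[ \sum_{j\in O}z_j\ge1\quad\text{for every minimal obstruction }O,\qquad f_{\min}\sum_j z_jw_j\le y. \]
This system is feasible: take an assignment of cost at most $y$ and the indicator vector of its nonvanishing constraints. By Lemma~\ref{lem:helly}, the set $J_0=\{j:z_j<1/(m-1)\}$ contains no minimal obstruction. So we can find a feasible assignment under which all constraints in $J_0$ vanish. Its cost is at most
\[ f_{\max}\sum_{j\notin J_0}w_j\le(m-1)f_{\max}\sum_jz_jw_j\le(m-1)\Delta\,y. \]
Now apply Lemma~\ref{lem:grid}.
\end{proof}

The rounding step does not look at the weights, so it is oblivious in the sense of~\cite{BGMS}. For a single target, its running time is also polynomial in $k$.

\section{From Integrality Gaps to Hardness}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Assume $\PneNP$. If $\eq\in\Gamma$, then $\alpha_k(\Gamma)\ge\gap_k(\Gamma)$ for all $k$.
\end{theorem}

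The proof takes many copies of a fixed gap instance and ties them together along the edges of a graph. A small balanced cut of the graph lets the copies take different values, so that together they imitate the LP solution. Conversely, an assignment is either almost the same on all copies, or it reveals a small balanced cut.

\paragraph{Balanced cuts.}
Let $G=(V,E)$ be a graph and $\emptyset\ne W\subseteq V$. A set $S\subseteq V$ is \emph{$\eta$-balanced} if $\eta\le|S\cap W|/|W|\le1-\eta$. We write $\delta(S)$ for the set of edges leaving $S$.

\begin{lemma}\label{lem:sep}
Let $0<\eta\le1/3$ and $C\ge1$ be constants. Unless $\PeqNP$, no polynomial algorithm solves the following task. Given $G$, $W$ and an integer $b\ge1$ such that some $1/3$-balanced set $S$ has $|\delta(S)|\le b$, find an $\eta$-balanced set $S'$ with $|\delta(S')|\le Cb$.
\end{lemma}

This follows from Theorem~\ref{thm:bonnet} by the standard construction of tree decompositions from separators. The proof is in the appendix. It is our only use of Theorem~\ref{thm:bonnet}.

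\paragraph{The reduction.}

\begin{proposition}\label{prop:transfer}
Let $\eq\in\Gamma$. Fix an instance $I$, a rational LP solution of $I$ of cost $y$, and rational numbers $0<\eps<1$ and $M\ge1$. Call a vector $y'$ \emph{good} if $y'\le M\one$ and no $z\in\Y(I)$ satisfies $(1-\eps)z\le y'$. Consider the instances $I'$ for which $\Y(I')$ contains both $\Y(I)$ and a vector that is at most $y+\eps\one$. Unless $\PeqNP$, no polynomial algorithm finds a feasible assignment of good cost for every such $I'$.
\end{proposition}

\begin{proof}
We use such an algorithm to solve the task of Lemma~\ref{lem:sep}.

\emph{Constants.} Let $T$ be a common denominator of all probabilities in the LP solution. For a variable $u$ of $I$, let $\Sigma_u$ be the set of words $\sigma\in D^T$ with empirical distribution $\xi_u$. Put $N=\sum_u|\Sigma_u|$. For each constraint $j$, fix a list of tuples $a^{j,1},\dots,a^{j,T}$ with empirical distribution $\xi_j$. Their $l$th entries form a word $\sigma^{jl}\in\Sigma_{u_{jl}}$.

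Choose an integer $R\ge1$ such that $\theta=T^2(5/9)^R$ satisfies $T\theta\,y\le\frac\eps3\one$ and $3MN\,T!\,\theta\le\frac\eps3$. Then put
\[ \gamma=\frac{\eps}{3NTR},\qquad \eta=\min\Big\{\frac1{|D|},\frac{\eps}{10NTR}\Big\},\qquad C=\frac{M}{\gamma\eta}. \]
None of these numbers depends on the input $(G,W,b)$.

\emph{Construction.} The instance $I'$ has a variable $(u,\sigma,X)$ for each variable $u$ of $I$, each $\sigma\in\Sigma_u$ and each matrix $X\in V^{T\times R}$. Let $\Omega=W^{T\times R}$. For a permutation $\pi$ of $[T]$, let $\sigma^\pi$ and $X^\pi$ arise by permuting the letters of $\sigma$ and the rows of $X$ according to $\pi$.

A \emph{line} $L$ in direction $p\in[T]\times[R]$ fixes every entry other than $p$ to an element of $W$. We write $L(v)$ for the matrix obtained by putting $v\in V$ in position $p$. There are $n_0=|W|^{TR-1}$ lines in each direction. The constraints of $I'$ are the following.
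\begin{enumerate}
\item[(a)] For each $j$ and $X\in\Omega$: the function $f_j$ on the tuple $\big((u_{jl},\sigma^{jl},X)\big)_l$, with weight $w_j/|\Omega|$.
\item[(b)] For each $u$, $\sigma$, $\pi$ and $X\in\Omega$: the function $\eq$ on $(u,\sigma,X)$ and $(u,\sigma^\pi,X^\pi)$, with weight $(3M/|\Omega|)\one$.
\item[(c)] For each $u$, $\sigma$, each line $L$ and each edge $vv'\in E$: the function $\eq$ on $(u,\sigma,L(v))$ and $(u,\sigma,L(v'))$, with weight $(\gamma/(b\,n_0))\one$.
\end{enumerate}
This takes polynomial time. A feasible assignment $a$ of $I$ gives the assignment $(u,\sigma,X)\mapsto a(u)$ of the same cost. Hence $\Y(I)\subseteq\Y(I')$.

\emph{A cheap assignment.} Let $S$ be $1/3$-balanced with $|\delta(S)|\le b$. The \emph{pattern} of a row of $X$ is the vector in $\{0,1\}^R$ that records which of its entries lie in $S$. Let $\ld(X)$ be the index of the first row whose pattern is lexicographically smallest. Assign to $(u,\sigma,X)$ the letter of $\sigma$ in position $\ld(X)$.

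Two independent uniform elements of $W$ lie on the same side of $S$ with probability at most $5/9$. So a uniform $X\in\Omega$ has two rows of equal pattern with probability at most $\theta$. Conditioned on distinct patterns, $\ld(X)$ is uniform. Thus $\Pr[\ld(X)=q]\le1/T+\theta$ for each $q\in[T]$.

A constraint of type (a) receives the tuple $a^{j,\ld(X)}$. Hence the assignment is feasible, and these constraints cost at most $(1+T\theta)y$ in total. A constraint of type (b) vanishes if the patterns of $X$ are distinct, because the selected letter moves together with the selected row. So type (b) costs at most $3MN\,T!\,\theta$ in each criterion. A constraint of type (c) vanishes unless $vv'\in\delta(S)$. So type (c) costs at most $NTR\gamma$ in each criterion. The total is at most $y+\eps\one$.

\emph{Recovering a cut.} The assumed algorithm therefore returns a feasible assignment $a'$ of good cost $y'$. Write $g_{u,\sigma}(X)=a'(u,\sigma,X)$. For each $u$, $\sigma$ and line $L$, the map $v\mapsto g_{u,\sigma}(L(v))$ colors $V$ with the elements of $D$. We inspect all color classes of all these colorings. We claim that one of them is $\eta$-balanced and has at most $Cb$ leaving edges. Suppose not.

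Fix $u$, $\sigma$ and a direction $p$. Since $y'\le M\one$, the constraints (c) show that a uniform line in direction $p$ has at most $Mb/\gamma$ bichromatic edges in expectation. With probability at least $1-\eta$ it has at most $Cb$ of them. On such a line no color class is $\eta$-balanced. Some class contains at least a fraction $1/|D|\ge\eta$ of $W$, so it contains more than a fraction $1-\eta$. Therefore resampling entry $p$ of a uniform $X\in\Omega$ changes $g_{u,\sigma}(X)$ with probability at most $3\eta$.

Resample the $TR$ entries one after another. It follows that two independent uniform matrices receive different values with probability at most $\zeta:=3TR\eta$. Hence there is a value $d_{u,\sigma}\in D$ with
\[ \Pr_{X\in\Omega}\big[g_{u,\sigma}(X)\ne d_{u,\sigma}\big]\le\zeta<\frac{\eps}{3N}. \]

By the constraints (b), we have $g_{u,\sigma}(X)\ne g_{u,\sigma^\pi}(X^\pi)$ with probability at most $1/3$. The matrix $X^\pi$ is also uniform, and $2\zeta+1/3<1$. So $d_{u,\sigma}=d_{u,\sigma^\pi}$. All words in $\Sigma_u$ are permutations of each other, and thus $a(u):=d_{u,\sigma}$ is a well-defined assignment of $I$.

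For at least a fraction $1-N\zeta\ge1-\eps$ of all $X\in\Omega$, we have $g_{u,\sigma}(X)=a(u)$ for all $u$ and $\sigma$ simultaneously. For these $X$, the constraints (a) take the values $f_j(a)$. So $a$ is feasible and $y'\ge(1-\eps)c(a)$. This contradicts the goodness of $y'$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $1\le\alpha<\gap_k(\Gamma)$. There are an instance $I$ and an LP solution of cost $y$ such that no $z\in\Y(I)$ satisfies $z\le\alpha y$. Since $\Y(I)$ is finite, this is an open condition. The LP solutions form a rational polytope. So we may take the solution to be rational, and choose $\eps>0$ such that no $z\in\Y(I)$ satisfies $(1-\eps)z\le\alpha(y+\eps\one)$. For large $M$, every vector $y'\le\alpha(y+\eps\one)$ is then good. On the instances $I'$ of Proposition~\ref{prop:transfer}, the list returned by an $\alpha$-approximation algorithm would contain an assignment of such a cost.
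\end{proof}

\paragraph{Optimality of the weighted sum.}

\begin{corollary}\label{cor:cut}
Assume $\PneNP$. For every $k$, the threshold for the Pareto set of undirected minimum $s$--$t$ cut is $\alpha_k(\Gcut)=k$.
\end{corollary}
\begin{proof}
Let $I_k$ be the path $u_0,\dots,u_k$, with $u_0$ fixed to $0$, with $u_k$ fixed to $1$, and with weight $e_i$ on the constraint $\eq(u_{i-1},u_i)$. Every feasible assignment has cost at least $e_i$ for some $i$, and each $e_i$ is attained. Mixing these $k$ assignments gives an LP solution of cost $y$ for every probability vector $y$. The choice $y=\one/k$ shows that $\gap_k(\Gcut)\ge k$. The weighted sum gives the upper bound.
\end{proof}

\begin{corollary}\label{cor:kalpha}
Assume $\PneNP$. For every rational $\alpha\ge1$ there is a language $\Gamma$ with $\alpha_k(\Gamma)=k\alpha$ for all $k\ge1$.
\end{corollary}
\begin{proof}
Add to $\Gcut$ the function $f(x,x',z,z')=\eq(x,x')\cdot\big(\alpha-(\alpha-1)\,\eq(z,z')\big)$. It lies between $\eq(x,x')$ and $\alpha\,\eq(x,x')$. A minimum cut computation thus gives $\alpha_1(\Gamma)\le\alpha$, and so $\alpha_k(\Gamma)\le k\alpha$.

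In $I_k$, replace each $\eq(u_{i-1},u_i)$ by $f(u_{i-1},u_i,u^*,u^*)$, where $u^*$ is a new variable. Every feasible assignment now costs $\alpha$ in some criterion. The LP can make $\xi_{u^*}$ uniform and put $(0,1)$ or $(1,0)$ in the last two positions, each with probability $1/2$. So it still achieves cost $\one/k$, and $\gap_k(\Gamma)\ge k\alpha$.
\end{proof}

\section{Languages without Absorption}\label{sec:algebra}

We now show that $s$--$t$ cut is the only reason for which the threshold can grow with $k$.

\begin{theorem}\label{thm:simulate}
Suppose that $\Gamma$ has no absorbing polymorphism. From a $k$-criteria $s$--$t$ cut instance one can construct in polynomial time an instance over $\Gamma$ with the following properties.
\begin{enumerate}
\item For every cut of cost $y$ there is a feasible assignment of cost at most $\Delta^*y$.
\item Every feasible assignment of cost $y'$ can be turned in polynomial time into a cut of cost at most $y'$.
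\end{enumerate}
\end{theorem}

With Corollary~\ref{cor:cut} this gives $\Delta^*\alpha_k(\Gamma)\ge k$, which completes the proof of Theorem~\ref{thm:main}.

\paragraph{Two simplifications.}
First, we may assume that $\Gamma$ is normal. Otherwise replace every positive finite value by $1$. The new language is normal and has the same relations $F_f$ and $Z_f$. Construct the instance for it, restore the original functions, and divide all weights by $f_{\min}$. Each cost changes by a factor between $1$ and $\Delta$.

Second, we may assume that every unary polymorphism is a permutation. Choose a unary polymorphism $\rho$ whose image $D'$ is as small as possible. Replacing $\rho$ by a power, we may assume that it is the identity on $D'$. Let $\Gamma'$ be the restriction of $\Gamma$ to $D'$. If $e$ is a unary polymorphism of $\Gamma'$, then $e\circ\rho$ is one of $\Gamma$. Hence $e$ is a permutation, and $\Gamma'$ is normal. An absorbing polymorphism $\omega$ of $\Gamma'$ would give the absorbing polymorphism $\omega(\rho(x_1),\dots,\rho(x_m))$ of $\Gamma$. Finally, any instance over $\Gamma'$ can be read over $\Gamma$, and $\rho$ maps its assignments back into $D'$ without raising their cost. So it suffices to treat $\Gamma'$.

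The inverse of a unary polymorphism is now one of its powers, so it is also a polymorphism.

\paragraph{A graph on the binary polymorphisms.}
Let $\cH$ and $\cP$ be the sets of idempotent polymorphisms of arity two and three, respectively. The set $\cH$ contains the projections $p_1$ and $p_2$. Expressions such as $h(g,g')$ or $d(g,h,g')$ denote pointwise composition. For $d\in\cP$ define
\[ d^-(x,y)=d(x,x,y),\qquad d^+(x,y)=d(x,y,y), \]
\[ \cost(d)=\sum_{f\in\Gamma}\ \sum_{a,a''\in Z_f}\ \sum_{a'\in F_f}f\big(d(a,a',a'')\big). \]
Then $d^-,d^+\in\cH$, and $\cost(d)$ is finite.

We write $g\dashrightarrow h$ if $(g,h)=(d^-,d^+)$ for some $d\in\cP$. We write $g\to h$ if $d$ can be chosen with $\cost(d)=0$. Every $g\in\cH$ satisfies $g\to g$, by $d(x,y,z)=g(x,z)$. It also satisfies $g\dashrightarrow p_2$, by $d(x,y,z)=g(y,z)$. The \emph{components} of $\cH$ are the connected components of the relation $\to$, with directions ignored.

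\begin{lemma}\label{lem:components}
If $p_1$ and $p_2$ lie in the same component, then $\Gamma$ has an absorbing polymorphism.
\end{lemma}

\begin{proof}
Let $\preceq$ be the transitive closure of $\to$. Write $g\sim h$ if $g\preceq h\preceq g$. Let $p_1=h_0,h_1,\dots,h_q=p_2$ be a path with directions ignored.

\emph{Step 1: $p_1\preceq p_2$.} This is a finite case of a result of Kazda et al.~\cite{KKMM}, and we include a proof. Suppose that $h\dashrightarrow h'$, with witness $d'$. Then for all $g,g'\in\cH$ and all $d\in\cP$ of cost zero,
\begin{equation}\label{eq:rules}
d(g,h,g')\to d(g,h',g')\qquad\text{and}\qquad h\dashrightarrow g(h,h').
\end{equation}
The first relation has the witness $d\big(g(x,z),d'(x,y,z),g'(x,z)\big)$, whose cost is zero. The second has the witness $g\big(h(x,z),d'(x,y,z)\big)$.

Let $g\dashrightarrow g'$. For each $d$ of cost zero, the first rule gives
\[ d^-(g,g')=d(g,g,g')\to d(g,g',g')=d^+(g,g'). \]
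So consecutive terms of the sequence $h_0(g,g'),\dots,h_q(g,g')$ are comparable under $\preceq$. This sequence runs from $g$ to $g'$. If also $g'\preceq g$, then repeated use of the first rule gives $d(g,g',g')\preceq d(g,g,g')$. In that case all terms are equivalent. We have shown that
\begin{equation}\label{eq:turn}
g\dashrightarrow g'\ \text{ and }\ g'\preceq g\quad\Longrightarrow\quad g\sim g'.
\end{equation}

Now choose $g$ maximal under $\preceq$ subject to $p_1\preceq g$, and put $g_i=h_i(g,p_2)$. Since $g\dashrightarrow p_2$, consecutive $g_i$ are comparable. By \eqref{eq:rules}, also $g\dashrightarrow g_i$ for all $i$. We show by induction that $g_i\sim g$, starting from $g_0=g$. If $g_i\preceq g_{i+1}$, the step follows from maximality. If $g_{i+1}\preceq g_i$, it follows from \eqref{eq:turn}. Hence $p_1\preceq g\sim g_q=p_2$.

\emph{Step 2: absorption.} By Step 1 there are $d_1,\dots,d_n\in\cP$ of cost zero that satisfy \eqref{eq:chain}. Put
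\[ A=D\times\prod_f F_f,\qquad B=D\times\prod_f Z_f, \]
where the products range over all $f$ with $Z_f\ne\emptyset$. View each $a\in A$ as a tuple $(a[0],a[1],\dots)$ over $D$, where $a[0]$ is the first factor. We equip $A$ with the unary relation $B$ and with all relations
\[ \big\{(a_1,\dots,a_r)\in A^r:\ (a_1[l_1],\dots,a_r[l_r])\in Q\big\}. \]
Here $Q$ is the equality relation on $D$ or one of the $F_f$ and $Z_f$, and $l_1,\dots,l_r$ are arbitrary coordinates. These are finitely many relations. Acting coordinatewise, the $d_i$ preserve them. They also satisfy $d_i(B,A,B)\subseteq B$, because their cost is zero.

Let $\tilde\omega$ be the polymorphism given by Theorem~\ref{thm:bb}. We may assume that its arity $m$ is at least two, by adding a dummy argument. It preserves the relation $a[0]=a'[0]$. So there is an operation $\omega$ on $D$ with
\[ \tilde\omega(a_1,\dots,a_m)[l]=\omega(a_1[l],\dots,a_m[l]) \]
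for $l=0$. The same identity holds for every $l$: choose $a_i'\in A$ with $a_i'[0]=a_i[l]$, and use that $\tilde\omega$ preserves the relation $a[l]=a'[0]$. The relations with $l_1=\dots=l_r=0$ show that $\omega$ is a polymorphism of $\Gamma$. The conclusion of Theorem~\ref{thm:bb}, read in the factor of $f$, is the absorption condition for $f$. If $Z_f=\emptyset$, that condition is vacuous.
\end{proof}

\paragraph{The cut gadget.}

\begin{proof}[Proof of Theorem~\ref{thm:simulate}]
For $g,h\in\cH$ let
\[ \varphi(g,h)=\min\big\{\cost(d)+\cost(\hat d):\ d,\hat d\in\cP,\ d^-=g,\ \hat d^-=h,\ d^+=\hat d^+\big\}. \]
This is finite because $g\dashrightarrow p_2$ and $h\dashrightarrow p_2$. It is symmetric and vanishes for $g=h$. It is positive if $g$ and $h$ lie in different components. By Lemma~\ref{lem:components} there are at least two components. Among all pairs from different components, choose $(g_s,g_t)$ with the least value $\beta=\varphi(g_s,g_t)>0$.

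Let $G$ be a graph with terminals $s,t$ and edge weights $w_{uv}\in\Q_{\ge0}^k$. A \emph{table} of arity $r$ is a family of variables indexed by $D^r$, so that an assignment turns it into an operation on $D$. We create one unary table $e$, a binary table $h_v$ for each vertex $v$, and two ternary tables $d_{uv},\hat d_{uv}$ for each edge $uv$. We identify variables so that the following hold.
\begin{itemize}
\item In every table, the entry $(x,\dots,x)$ is $e(x)$.
\item $h_s(x,y)=e(g_s(x,y))$ and $h_t(x,y)=e(g_t(x,y))$.
\item $d_{uv}^-=h_u$, $\hat d_{uv}^-=h_v$ and $d_{uv}^+=\hat d_{uv}^+$ for every edge $uv$.
\end{itemize}

Next we require each table to be a polymorphism. This is a list of conditions, each saying that a tuple of variables lies in some $F_f$ or $Z_f$. We express membership in $F_f$ by the constraint $f$ with weight $0$. We express membership in $Z_f$ by a \emph{heavy} constraint $f$ with weight $(K/f_{\min})\one$, where $K$ exceeds the sum of all entries of all edge weights. Finally, for each edge $uv$ we add every term of $\cost(d_{uv})+\cost(\hat d_{uv})$ as a constraint of weight $w_{uv}/\beta$.

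Given a cut, let $e$ be the identity. Let $h_v=g_s$ on the side of $s$ and $h_v=g_t$ on the side of $t$. Fill the edge tables with minimizers for $\varphi(h_u,h_v)$. This respects the identifications and is feasible. Its cost equals that of the cut.

Conversely, consider a feasible assignment. If a heavy constraint has positive value, then every cut is at least as cheap. Otherwise all tables are polymorphisms. Compose the assignment with $e^{-1}$. By normality the cost does not rise. Now all tables are idempotent polymorphisms, and $h_s=g_s$ and $h_t=g_t$. Let $S$ be the set of vertices $v$ for which $h_v$ lies in the component of $g_s$. This is an $s$--$t$ cut. For each edge $uv\in\delta(S)$ we have $\varphi(h_u,h_v)\ge\beta$, so its constraints cost at least $w_{uv}$.
\end{proof}

\begin{remark}
The condition in Theorem~\ref{thm:main} is decidable. By composition with $\rho$, it holds for $\Gamma$ if and only if it holds for the restriction $\Gamma'$. For $\Gamma'$, the converse of Lemma~\ref{lem:components} is also true. An absorbing $\omega$ becomes idempotent after composition with the inverse of $x\mapsto\omega(x,\dots,x)$. The operations $d_i(x,y,z)=\omega(z,\dots,z,y,x,\dots,x)$, with $y$ in position $i$, then have cost zero and satisfy~\eqref{eq:chain}. So it suffices to search the finite graph on $\cH$ for a path from $p_1$ to $p_2$.
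\end{remark}

\section{Reference Point Solutions}\label{sec:norms}

We recall the problems of~\cite{BGMS}. Let $\norm{\cdot}$ be a norm on $\mathbb{R}^k$ that is monotone on the nonnegative orthant. For weights $\lambda\ge0$ put $\norm{y}^\lambda=\norm{(\lambda_1y_1,\dots,\lambda_ky_k)}$. The \emph{ideal point} is the componentwise minimum of $\Y(I)$. In the problem RP we are given $\lambda$ and a reference point $\rp\ge0$ that is at most the ideal point. We minimize
\[ r(y)=\norm{\rp}^\lambda+\norm{y-\rp}^\lambda \]
over $y\in\Y(I)$. In the compromise problem CP, the reference point is the ideal point and is not given.

Since the weights can rescale the coordinates, we normalize the norm so that $\norm{e_i}=1$ for all $i$. Put
\[ \kappa=\max_{y\ge0,\ y\ne0}\ \frac{y_1+\dots+y_k}{\norm{y}}\ \ge 1. \]

\begin{theorem}\label{thm:norms}
Let $k\ge2$. An $\alpha$-approximation for one criterion gives a $\kappa\alpha$-approximation for \textup{RP} and \textup{CP}. If $\Gamma$ has no absorbing polymorphism, then neither problem can be approximated within a factor below $\kappa/\Delta^*$, unless $\PeqNP$.
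\end{theorem}

\begin{proof}
The upper bound follows the proof of \cite[Theorem~4.1]{BGMS}. Let $y'$ be an $\alpha$-approximate minimizer of $\lambda^{\mathsf T}y$, and let $y^*$ minimize $r$. For $z\ge0$ we have $\norm{z}^\lambda\le\lambda^{\mathsf T}z\le\kappa\norm{z}^\lambda$. Hence
\[ r(y')\le\norm{\rp}^\lambda+\alpha\lambda^{\mathsf T}(y^*-\rp)+(\alpha-1)\lambda^{\mathsf T}\rp\le\kappa\alpha\,r(y^*). \]

For the lower bound, first take $\Gcut$ and a factor $\alpha<\kappa$. Choose a rational probability vector $y$ and a rational $\eps>0$ with $\alpha\norm{y+\eps\one}<1-\eps$. Apply Proposition~\ref{prop:transfer} to the path $I_k$, this vector $y$, and $M=1$. Every instance $I'$ of the proposition attains all the costs $e_i$, so its ideal point is $0$. With $\lambda=\one$ and $\rp=0$, an $\alpha$-approximation for RP or CP returns a cost $y'$ with $\norm{y'}<1-\eps$. By monotonicity, $y_i'=\norm{y'_ie_i}<1-\eps$ for all $i$. So $y'$ is good, and $\PeqNP$.

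For general $\Gamma$, apply Theorem~\ref{thm:simulate} to $I'$. The ideal point remains $0$, and the factor changes by at most $\Delta^*$.
\end{proof}

\begin{corollary}
Assume $\PneNP$ and $k\ge2$. For $s$--$t$ cut, the threshold of \textup{RP} and \textup{CP} is exactly $\kappa$. This is $k$ for the maximum norm, $k^{1-1/p}$ for the $\ell^p$-norm, and $k(p+1)/(k+p)$ for the cornered norm $\max_i|y_i|+\frac1p\sum_i|y_i|$.
\end{corollary}

The hard instances have ideal point $0$. So the known factor $k$ for min-max and min-max regret $s$--$t$ cut with $k$ scenarios~\cite{ABV} is optimal as well. We also obtain a classification for an unbounded number of criteria.

\begin{corollary}
Assume $\PneNP$, and let $k$ be part of the input. Minimizing $\max_i c_i(a)$ over $\Gamma$ has a constant factor approximation if and only if $\alpha_1(\Gamma)<\infty$ and $\Gamma$ has an absorbing polymorphism.
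\end{corollary}
\begin{proof}
For sufficiency, use the LP of Section~\ref{sec:main} with target $\mu\one$, minimize $\mu$, and round. Finiteness of $\alpha_1(\Gamma)$ is clearly necessary. Without an absorbing polymorphism, the proof of Theorem~\ref{thm:norms} excludes every factor below $k/\Delta^*$, for every $k\ge2$.
\end{proof}

\section{Conclusion}

Weighted sums miss much of the Pareto set, but in the worst case no efficient algorithm approximates it better. Among valued constraint problems, the loss can be avoided exactly when an absorbing polymorphism exists, and then oblivious LP rounding avoids it. So the two constant factor techniques of~\cite{BGMS} together give the right dependence on $k$ for this whole class.

Some questions remain. We do not determine which languages have $\alpha_1(\Gamma)<\infty$, nor the exact threshold in the bounded case. The basic LP locates the Pareto front up to the factor $\gap_k(\Gamma)$ of Theorem~\ref{thm:gap}, but we do not give a rounding algorithm that attains this factor for every language. Finally, our reductions are polynomial only for fixed $k$. They do not determine the best ratio for $s$--$t$ cut when $k$ grows with the graph.

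\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Suppose that the algorithm exists. We approximate treewidth by the method of Robertson and Seymour; see \cite[Section~7.6]{Cyg}. Let $G$ have maximum degree $3$ and treewidth less than $\tau$. Let $q$ be the least multiple of $3$ with $\eta q>6C\tau$.

Consider any $W\subseteq V$ with $|W|=q$. By the separator property of treewidth, $V$ has a partition into sets $V_1,V_0,V_2$ such that $|V_0|\le\tau$, no edge joins $V_1$ to $V_2$, and each of $V_1,V_2$ contains at most $2q/3$ elements of $W$. Add the vertices of $V_0$ to $V_1$ one at a time. At some stage we have a $1/3$-balanced set. All edges leaving it meet $V_0$, so there are at most $3\tau$ of them.

Called with $b=3\tau$, the algorithm thus returns an $\eta$-balanced set with at most $3C\tau$ leaving edges. Let $X(W)$ be the set of their endpoints. Then $|X(W)|\le6C\tau$, and every component of $G-X(W)$ contains at most $(1-\eta)q$ elements of $W$.

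Let $U$ be a connected vertex set whose set $N(U)$ of outside neighbors has fewer than $q$ elements. We recursively build a tree decomposition of $G[U\cup N(U)]$ whose root bag contains $N(U)$. If $|U\cup N(U)|\le q$, we use a single bag. Otherwise choose $W$ with $N(U)\subsetneq W\subseteq U\cup N(U)$ and $|W|=q$. The root bag is $W\cup(X(W)\cap U)$. Each component $U'$ of $G[U\setminus(W\cup X(W))]$ has all its outside neighbors in this bag. It lies in one component of $G-X(W)$, so
\[ |N(U')|\le6C\tau+(1-\eta)q<q. \]
We recurse on each $U'$ and attach the results to the root.

The sets $U'$ are disjoint and omit at least one vertex of $U$. Starting from the components of $G$, we therefore make at most $|V|$ calls. All bags have size at most $q+6C\tau=O(C\tau/\eta)$.

Now try $\tau=1,2,\dots$, and abandon a value as soon as the algorithm fails to return a set as specified within its time bound. We succeed no later than at $\tau=\mathrm{tw}(G)+1$. This approximates treewidth within a constant factor, so $\PeqNP$ by Theorem~\ref{thm:bonnet}.
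\end{proof}

\end{document}
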